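# Quadratically pinched self-shrinkers beyond the Andrews–Baker constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify properly immersed self-shrinkers of any dimension $n\ge2$ and any codimension that satisfy $|A|^2\le\frac5{3n}|H|^2$. They are planes, generalized cylinders, or the Veronese surface. The best previous constant was $\frac4{3n}$, and ours is optimal for surfaces. In codimension two, and for flat normal bundle, we reach the optimal threshold $\frac2n$ for every $n\ne3,4$.

## 1. Introduction

Let $x:M^n\to\mathbb R^{n+m}$, $n\ge2$, be a connected self-shrinker without boundary, with second fundamental form $A$ and mean curvature vector $H=\operatorname{tr}A$. We normalize by $H=-x^\perp$. The convention $H=-x^\perp/2$ differs by a dilation, which does not affect our hypotheses. Call $M$ *$c$-pinched* if $|A|^2\le c|H|^2$.

### Previous results

Andrews and Baker [AB] showed that mean curvature flow preserves $c$-pinching for $c\le\frac4{3n}$. Building on work of Baker [B] and Lee–Naff–Zhu [LNZ], Impera, Rimoldi and Ruatta [IRR] proved that a properly immersed $\frac4{3n}$-pinched self-shrinker is a plane or a generalized cylinder. To my knowledge this is the best known constant. The recent planarity estimates [Ly, R] stay within the same range.

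Results that go beyond $\frac4{3n}$ use tensorial hypotheses. Chow [Ch] constructs preserved curvature cones for closed flows with $n\ge10$. Li and Xu [LX] classify complete self-shrinkers with $\mathrm{Ric}\ge\mu_n|H|^2g$, where $\mu_2=\frac16$ and $\mu_n=\frac{n-2}{n^2}+\frac1{3n^2}+O(n^{-5})$. For $n\ge4$ they also treat $\mathrm{Ric}\ge\frac{n-2}{n^2}|H|^2g$, in codimension two or under a normal curvature bound. These Ricci conditions exclude all noncompact cylinders. Quadratic pinching bounds only the scalar curvature.

### New results

All classifications are up to an orthogonal transformation and a covering.

**Theorem A.** *A properly immersed self-shrinker with $n\ge2$, of any codimension, that satisfies*
$$|A|^2\le\tfrac5{3n}|H|^2$$
*is one of the following:*

1. *a plane;*
2. *$S^k(\sqrt k)\times\mathbb R^{n-k}$ with $3n/5\le k\le n$;*
3. *the Veronese surface in $S^4(\sqrt2)\subset\mathbb R^5$, in which case $n=2$.*

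*For $n=2$, properness can be replaced by completeness.*

Where $H\neq0$, let $E_\alpha$ be the shape operators of an orthonormal basis of the normal directions orthogonal to $H$, and put
$$\varrho^2=\sum_{\alpha,\beta}|[E_\alpha,E_\beta]|^2,\qquad \varrho\ge0 .$$
Set $\varrho=0$ where $H=0$. Note that $\varrho\equiv0$ if $m\le2$ or if the normal bundle is flat.

**Theorem B.** *Let $n\ge5$. A properly immersed self-shrinker of any codimension that satisfies*
$$|A|^2+\tfrac12\varrho\le\tfrac2n|H|^2$$
*is a plane, a cylinder $S^k(\sqrt k)\times\mathbb R^{n-k}$ with $n/2\le k\le n$, or a product $S^k(\sqrt k)\times S^{n-k}(\sqrt{n-k})$ with $1\le k\le n-1$. In particular, this classifies the $\frac2n$-pinched ones in codimension two or with flat normal bundle.*

**Theorem C.** *A complete self-shrinking surface with $\varrho\equiv0$, for instance one in $\mathbb R^4$, that is $c$-pinched for some $c<1$ is a plane or $S^2(\sqrt2)$.*

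The ratio $|A|^2/|H|^2$ equals $\frac1k$ on the cylinders, $\frac2n$ on the products of two spheres, and $\frac56$ on the Veronese surface. Let $c^*(n,m)$ be the supremum of those $c$ for which every proper $c$-pinched self-shrinker lies in an $(n+1)$-plane. For $m\ge2$ we obtain
$$\tfrac5{3n}\le c^*(n,m)\le\tfrac2n,\qquad c^*(2,m)=\tfrac56\ \ (m\ge3),\qquad c^*(n,2)=\tfrac2n\ \ (n\ne3,4).$$
We do not determine $c^*$ in the remaining cases. The recent sharp gap theorem for minimal submanifolds of spheres [GJL] suggests the value $\frac2n$.

### Method

As in Naff's planarity estimate [N], we study the component $E$ of $A$ orthogonal to $H$. On a self-shrinker, $\nabla^\perp(H/|H|)$ is an algebraic expression linear in $E$, so $E$ solves a linear first-order system. For $n\ge3$ we use this to build a vector field with nonnegative weighted divergence. For $n=2$ we count the zeros of $E$, in the spirit of Hopf and Calabi, using a modified connection form.

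### Results used

Besides classical Riemannian geometry, we use the following facts.

* **(F1)** A properly immersed self-shrinker has Euclidean volume growth [DX].
* **(F2)** Symmetric matrices satisfy $\sum_{\alpha,\beta}|[E_\alpha,E_\beta]|^2\le(\sum_\alpha|E_\alpha|^2)^2$. This is the DDVV inequality [GT, Lu].
* **(F3)** A closed minimal $n$-submanifold of a unit sphere whose second fundamental form has squared norm $\equiv 2n/3$ is the Veronese surface [LL]. A closed minimal hypersurface with squared norm $\equiv n$ is a Clifford product [CdCK, La].
* **(F4)** A complete hypersurface of $\mathbb R^{n+1}$ with $\nabla A=0$ is a plane or a round $S^k\times\mathbb R^{n-k}$ [La].
* **(F5)** A totally symmetric 3-tensor $U$ satisfies $|U|^2\ge\frac3{n+2}|\operatorname{tr}U|^2$ [H1].

## 2. Structure equations

Repeated indices are summed. Put
$$f=\tfrac12|x|^2,\qquad v=\tfrac1n\nabla f=\tfrac1n x^\top,\qquad \operatorname{div}_f=e^f\operatorname{div}(e^{-f}\,\cdot\,).$$
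Differentiating $x=x^\top-H$ gives
$$\nabla^\perp H=A(x^\top,\cdot),\qquad \nabla^2f=g-\langle A,H\rangle. \tag{1}$$
By the Codazzi equation, $\operatorname{div}_fA=0$.

If $M$ is $c$-pinched, then $|\nabla|H|^2|\le2\sqrt c\,|x||H|^2$. By Gronwall's lemma (as in [LX]), either $H\equiv0$ and $M$ is a plane, or $H$ never vanishes. **We assume the latter from now on.**

Let $\nu=H/|H|$ and $\lambda=|H|/n$. Let $\hat N$ be the orthogonal complement of $\nu$ in the normal bundle, with the projected connection $\nabla$. Write
$$A=h\,\nu+E,\qquad h=\lambda(g+\sigma),\qquad \omega=\nabla^\perp\nu .$$
The tensors $\sigma$ and $E$ are trace-free, and $E,\omega$ take values in $\hat N$. Greek indices refer to an orthonormal frame of $\hat N$. Set
$$a=|\sigma|^2,\qquad b=|E|^2,\qquad u_\alpha=E_\alpha v,\qquad\zeta=\sigma v .$$
Then $|A|^2=\lambda^2(n+a)+b$, and $\varrho\le b$ by (F2). Equation (1) becomes
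$$\lambda\omega=u,\qquad\nabla\log\lambda=v+\zeta,\qquad\nabla v=(\tfrac1n-\lambda^2)g-\lambda^2\sigma. \tag{2}$$

The two components of $\nabla A$,
$$C_{ijk}=\nabla_kh_{ij}-\langle E_{ij},\omega_k\rangle,\qquad D_{ijk}=\nabla_kE_{ij}+h_{ij}\omega_k,$$
are totally symmetric. Moreover,
$$D_{iik}=nu_k,\qquad\operatorname{div}_fh=E_\alpha\omega_\alpha,\qquad(\operatorname{div}_fE)_\alpha=-h\omega_\alpha. \tag{3}$$
Using $v+\zeta=hv/\lambda$, equations (2) and (3) give
$$\begin{aligned}\operatorname{div}_fv&=1-n\lambda^2-n|v|^2,\\ \operatorname{div}_f\zeta&=|\omega|^2-\lambda^2a+n|v|^2-|v+\zeta|^2.\end{aligned} \tag{4}$$

Write $(X\wedge Y)\eta=\langle Y,\eta\rangle X-\langle X,\eta\rangle Y$. The Gauss equation for the subbundle $\hat N\subset M\times\mathbb R^{n+m}$ gives its curvature:
$$\hat R(e_i,e_j)=E_{il}\wedge E_{jl}+\omega_i\wedge\omega_j. \tag{5}$$

**Lemma 1.** *If $M$ is proper, $c$-pinched with $c<1$, and $E\equiv0$, then $M=S^k(\sqrt k)\times\mathbb R^{n-k}$ with $k\ge1/c$.*

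*Proof.* By (2), $\omega=0$. Hence $TM\oplus\mathbb R\nu$ is a constant subspace, and it contains $x$. So $M$ is a hypersurface, and we follow Huisken [H2].

Simons' identity $\operatorname{div}_f\nabla h=(1-|h|^2)h$ and its trace imply
$$\operatorname{div}_f\big(\lambda^2\nabla|h/\lambda|^2\big)=2\lambda^2|\nabla(h/\lambda)|^2 .$$
The tensor $h/\lambda$ is bounded and $\lambda\le|x|$. Integrating against the square of a cutoff and using (F1) shows that $h/\lambda$ is parallel.

By Codazzi, $h_{ij}\nabla_k\lambda$ is then totally symmetric. Since $c<1$, $h$ has rank at least two, so $\nabla\lambda=0$. Now apply (F4). ∎

## 3. Divergence identities

Put $\xi_\alpha=\langle\sigma,E_\alpha\rangle$ and $\Omega_\alpha=[\sigma,E_\alpha]$, and abbreviate $\xi u=\xi_\alpha u_\alpha$, $\Omega u=\Omega_\alpha u_\alpha$. Define
$$P_k=\langle E_{ij},D_{ijk}\rangle,\qquad T=\sigma_{ij}\langle D_{ijk},u_k\rangle,\qquad \mu=|\xi|^2+\tfrac12|\Omega|^2,$$
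$$R=\sum_{\alpha,\beta}\langle E_\alpha,E_\beta\rangle^2+\varrho^2,\qquad W=\omega_\alpha\cdot[E_\alpha,E_\beta]\omega_\beta,\qquad Z=\sum_{i,j,k}\langle E_{ij},\omega_k\rangle^2 .$$

Symmetric matrices satisfy $\langle S,S'\rangle^2+\frac12|[S,S']|^2\le|S|^2|S'|^2$. To see this, diagonalize $S$ and treat the diagonal and off-diagonal entries of $S'$ separately. Also, the skew part of $\omega_\alpha\otimes\omega_\beta$ has norm at most $|\omega_\alpha||\omega_\beta|/\sqrt2$. Therefore
$$\mu\le ab,\qquad R\le b^2+\tfrac12\varrho^2\le b\,(b+\tfrac12\varrho),\qquad W\le\tfrac1{\sqrt2}\,b\,|\omega|^2. \tag{6}$$

**Lemma 2.** *The following identities hold:*
$$\operatorname{div}_f(P-\Omega u)=|D|^2-2n|u|^2-2T-W+b-\lambda^2\mu-R, \tag{7}$$
$$\operatorname{div}_f(\xi u+\Omega u)=2T+(n-a)|u|^2-2\,\xi u\cdot(v+\zeta)+Z+W-\lambda^2\mu, \tag{8}$$
$$\nabla b=2(P-\xi u). \tag{9}$$

*Proof.* Identity (9) follows from the definition of $D$.

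*Identity (7).* By (3),
$$(P-\Omega u)_k=\langle E_{ij},\nabla_iE_{jk}\rangle-\langle E_{jk},(\operatorname{div}_fE)_j\rangle .$$
Its weighted divergence is
$$\langle\nabla_kE_{ij},\nabla_iE_{jk}\rangle-|\operatorname{div}_fE|^2+\langle E_{ij},[\nabla_k,\nabla_i]E_{jk}\rangle+f_{ik}\langle E_{ij},E_{jk}\rangle .$$
The first two terms add up to
$$|D|^2-2h_{ij}\langle D_{ijk},\omega_k\rangle=|D|^2-2n|u|^2-2T.$$

Let $S$ range over $h$ and the $E_\beta$. The Gauss equation and (1) give $\mathrm{Ric}+\nabla^2f=g-\sum_SS^2$. So the tangential curvature terms and the Hessian term contribute
$$b-\sum_{S,\alpha}\Big(\langle S,E_\alpha\rangle^2+\tfrac12|[S,E_\alpha]|^2\Big)=b-\lambda^2\mu-R+\tfrac12\varrho^2 .$$
By (5), the curvature of $\hat N$ contributes $\langle E_{ij},\hat R(e_k,e_i)E_{jk}\rangle=-\frac12\varrho^2-W$. This proves (7).

*Identity (8).* Differentiating $\lambda\omega=Ev$ gives
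$$\lambda\nabla_i\omega_j=D_{ijk}v_k-(v+\zeta)_iu_j-(v+\zeta)_ju_i+(\tfrac1n-\lambda^2)E_{ij}-\lambda^2(\sigma E)_{ij}.$$
Thus $\lambda\operatorname{div}_f\omega=-2u\cdot(v+\zeta)-\lambda^2\xi$, and the skew part of $\nabla_i\omega_j$ is $-\frac12\lambda\Omega_{ij}$.

Now write $\xi u=\langle h,E_\alpha\rangle\omega_\alpha$ and $\Omega u=[h,E_\alpha]\omega_\alpha$. Put $\Gamma=C_{ijk}\langle E_{ij},\omega_k\rangle$. The product rule and (3) give
$$\begin{aligned}\operatorname{div}_f(\xi u)&=\Gamma+Z+T-a|u|^2-2\,\xi u\cdot(v+\zeta)-\lambda^2|\xi|^2,\\ \operatorname{div}_f(\Omega u)&=-\Gamma+W+T+n|u|^2-\tfrac12\lambda^2|\Omega|^2 .\end{aligned}$$
Adding these proves (8). ∎

The next lemma eliminates $D$. We will apply it to each normal component separately.

**Lemma 3.** *Let $S,E$ be trace-free symmetric matrices, let $u,y\in\mathbb R^n$, and let $D$ be a symmetric 3-tensor with trace $nu$. Put $\kappa=\frac{2n}{3(n+2)}$. Then*
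$$\begin{aligned}|D|^2-2D_{ijk}(S_{ij}u_k+E_{ij}y_k)\ \ge\ &3n|u|^2-\kappa|3u+Su+Ey|^2\\&-\tfrac13\big(|S|^2|u|^2+|E|^2|y|^2+2\langle S,E\rangle\,u\cdot y+4\,y\cdot[S,E]u\big).\end{aligned}$$

*Proof.* Let $\Xi$ be the symmetrization of $S\otimes u+E\otimes y$, and let $X=Su+Ey$. Then $\operatorname{tr}\Xi=\frac23X$ and
$$3|\Xi|^2=|S|^2|u|^2+|E|^2|y|^2+2\langle S,E\rangle u\cdot y+4y\cdot[S,E]u+2|X|^2 .$$
By (F5), the left side of the claim is
$$|D-\Xi|^2-|\Xi|^2\ge\tfrac3{n+2}|nu-\tfrac23X|^2-|\Xi|^2.$$
Finally, $\frac3{n+2}|nu-\frac23X|^2-\frac23|X|^2=3n|u|^2-\kappa|3u+X|^2$. ∎

## 4. Dimensions $n\ge3$

Assume the hypotheses of Theorem A with $n\ge3$, or those of Theorem B. They read, respectively,
$$a+\frac b{\lambda^2}\le\frac{2n}3,\qquad\qquad a+\frac{b+\varrho/2}{\lambda^2}\le n. \tag{10}$$

Consider the vector field
$$J=P-\Omega u-bv+\theta\,(b\zeta+\xi u+\Omega u)$$
and a weight $e^{2r}$, chosen as follows.

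* If $n\ge4$, take $\theta=0$ and $r=(\varepsilon-2)f/n$, where $\varepsilon=4(n-1)/n$. Then $\nabla r=(\varepsilon-2)v$.
* If $n=3$, take $\theta=\frac14$ and $r=\frac12(\log\lambda-f/3)$. Then $\nabla r=\frac12\zeta$.

By (4) and Lemma 2,
$$\mathcal F:=\operatorname{div}_fJ+2\nabla r\cdot J=G+\mathcal N+\mathcal R, \tag{11}$$
where
$$\mathcal R=n\lambda^2b-R-(1+\theta)\lambda^2\mu-\theta\lambda^2ab,\qquad\mathcal N=\theta\,(Z+b|\omega|^2)-(1-\theta)W .$$
For $n\ge4$ the remaining term is
$$\begin{aligned}G={}&|D|^2-2T-2(3-\varepsilon)P\cdot v-2n|u|^2+2\,\xi u\cdot v\\&-2(\varepsilon-2)\,v\cdot\Omega u+(n+4-2\varepsilon)b|v|^2,\end{aligned} \tag{12}$$
and for $n=3$ it is
$$\begin{aligned}G={}&|D|^2-\tfrac32T-2P\cdot(v-\tfrac34\zeta)-\tfrac{21+a}4|u|^2+\xi u\cdot(\tfrac32v-\tfrac34\zeta)\\&-\tfrac34\zeta\cdot\Omega u+b\,(\tfrac72|v|^2-\tfrac32v\cdot\zeta).\end{aligned} \tag{13}$$

From (6), (10) and $\varrho\le b$ we get, in every case,
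$$\mathcal R\ge b\,\big(n\lambda^2-(1+2\theta)\lambda^2a-b-\tfrac12\varrho\big)\ge0. \tag{14}$$

**Proposition 4.** *We have $G+\mathcal N>0$ wherever $b|v|^2>0$. At all other points, $G+\mathcal N=|D|^2$.*

The second statement is immediate. For the first, note that $G$ is a sum over $\alpha$ of terms involving only the $\alpha$-components of $D$ and $E$. We estimate one summand at a time and omit the index $\alpha$.

### 4.1. Proof of Proposition 4 for $n\ge4$

Apply Lemma 3 to (12) with $S=\sigma$ and $y=(3-\varepsilon)v$. With $B=n+1-\varepsilon^2/3$, this gives
$$G\ge(n-\tfrac a3)|u|^2-\kappa|(6-\varepsilon)u+\sigma u|^2+\tfrac23\varepsilon\,v\cdot(\xi u-\Omega u)+Bb|v|^2. \tag{15}$$
We have $5\varepsilon^2\le9(n+1)$: this is checked directly for $4\le n\le7$, and follows from $\varepsilon<4$ for $n\ge8$. Hence $B>0$ and $\varepsilon^2/(9B)\le\frac12$.

For 3-tensors $U$ that are symmetric and trace-free in the first two slots, define
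$$\mathcal Q(U)=\tfrac12\sum_{i,j,k}(U_{ijk}-U_{ikj})^2-\tfrac1{n-1}\sum_k\Big(\sum_iU_{iki}\Big)^2 .$$
Cauchy–Schwarz, applied to $\sum_iU_{iki}=\sum_{i\ne k}(U_{iki}-U_{iik})$, shows that $\mathcal Q\ge0$. The associated bilinear form is
$$\mathcal Q(S\otimes y,S'\otimes y')=\langle S,S'\rangle\,y\cdot y'-Sy'\cdot S'y-\tfrac1{n-1}Sy\cdot S'y' .$$
In particular,
$$\mathcal Q(E\otimes v)=b|v|^2-\tfrac n{n-1}|u|^2,\qquad\mathcal Q(\sigma\otimes u)=a|u|^2-\tfrac n{n-1}|\sigma u|^2,$$
$$v\cdot(\xi u-\Omega u)=\mathcal Q(\sigma\otimes u,E\otimes v)+\tfrac n{n-1}\,u\cdot\sigma u .$$

Substitute these into (15). The terms $u\cdot\sigma u$ cancel, because $2\kappa(6-\varepsilon)=\frac83=\frac23\varepsilon\frac n{n-1}$. We obtain
$$\begin{aligned}G&\ge\Big(\tfrac{2(n-2)^2}{n-1}-\tfrac a3\Big)|u|^2-\kappa|\sigma u|^2+\tfrac23\varepsilon\,\mathcal Q(\sigma\otimes u,E\otimes v)+B\,\mathcal Q(E\otimes v)\\&\ge\Big(\tfrac{2(n-2)^2}{n-1}-\tfrac a3\Big)|u|^2-\kappa|\sigma u|^2-\tfrac12\mathcal Q(\sigma\otimes u).\end{aligned}$$

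The last line is affine in $|\sigma u|^2$, which lies in $[0,\frac{n-1}na|u|^2]$. Evaluate at the two endpoints, sum over $\alpha$, and use (6) together with $1/\sqrt2<5/6$. This gives
$$G+\mathcal N\ge\Big[\tfrac{2(n-2)^2}{n-1}-\max\{\tfrac56,\tfrac n{n+2}\}\Big(a+\frac b{\lambda^2}\Big)\Big]|u|^2 .$$
By (10), the bracket is at least:

* $\frac83-\frac56\cdot\frac83>0$ for $n=4$;
* $\frac92-\frac56\cdot5>0$ for $n=5$;
* $\frac{2(n-2)^2}{n-1}-n>0$ for $n\ge6$.

This proves the claim where $u\ne0$. Where $u=0$, we have $\mathcal N=0$, and (15) gives $G\ge Bb|v|^2$. ∎

### 4.2. Proof of Proposition 4 for $n=3$

By (6) and (10),
$$\mathcal N\ge\Big(\tfrac14-\tfrac3{4\sqrt2}\Big)\frac b{\lambda^2}|u|^2\ge-\tfrac7{16}(2-a)|u|^2 .$$
Apply Lemma 3 to (13) with $S=\frac34\sigma$ and $y=v-\frac34\zeta$:
$$\begin{aligned}G\ge{}&(\tfrac{15}4-\tfrac7{16}a)|u|^2-\tfrac25|4u+\tfrac34\Omega v|^2+u\cdot\Omega v+\xi u\cdot(v-\tfrac38\zeta)\\&+b\,(\tfrac{19}6|v|^2-v\cdot\zeta-\tfrac3{16}|\zeta|^2).\end{aligned}$$
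Hence $G+\mathcal N\ge\sum_\alpha\Psi(E_\alpha)$, where for a single matrix $E$
$$\begin{aligned}\Psi(E)={}&-\tfrac{141}{40}|u|^2-\tfrac75u\cdot\Omega v-\tfrac9{40}|\Omega v|^2+\xi u\cdot(v-\tfrac38\zeta)\\&+|E|^2(\tfrac{19}6|v|^2-v\cdot\zeta-\tfrac3{16}|\zeta|^2).\end{aligned}$$

It remains to show that $\Psi$ is positive definite when $a\le2$ and $v\neq0$. By homogeneity take $v=e_1$, and write
$$E=\begin{pmatrix}p&w^T\\w&F-\frac p2I\end{pmatrix},\qquad\sigma=\begin{pmatrix}t&s^T\\s&\Sigma-\frac t2I\end{pmatrix}.$$
Here $F,\Sigma$ are trace-free symmetric $2\times2$ matrices, with operator norms $\phi,\psi$ respectively. They satisfy $|F|^2=2\phi^2$, $|Fs|=\phi|s|$ and $\Sigma F+F\Sigma=\langle\Sigma,F\rangle I$.

The condition $a\le2$ reads
$$\tfrac34t^2+|s|^2+\psi^2\le1. \tag{16}$$
By Cauchy–Schwarz it implies $\psi+\frac32|t|\le2$. With $\Lambda=\Sigma-\frac32tI$, we have
$$u=(p,w),\quad\zeta=(t,s),\quad\Omega v=(0,\tfrac32ps+\Lambda w-Fs),\quad\xi=\tfrac32tp+2s\cdot w+\langle\Sigma,F\rangle .$$
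So $\Psi$ is the sum of the six terms
$$\begin{aligned}
\Psi_{pp}&=\big(\tfrac{49}{40}-\tfrac{27}{32}t^2-\tfrac{63}{80}|s|^2\big)p^2,\\
\Psi_{ww}&=\big(\tfrac{337}{120}-2t-\tfrac38t^2-\tfrac38|s|^2\big)|w|^2-\tfrac75w\cdot\Lambda w-\tfrac9{40}|\Lambda w|^2-\tfrac34(s\cdot w)^2,\\
\Psi_{FF}&=\big(\tfrac{19}3-2t-\tfrac38t^2-\tfrac35|s|^2\big)\phi^2,\\
\Psi_{pw}&=-p\,s\cdot\big(\tfrac{1+3t}{10}I+\tfrac{27}{40}\Sigma\big)w,\\
\Psi_{pF}&=\tfrac{27}{40}p\,s\cdot Fs+(1-\tfrac38t)\,p\,\langle\Sigma,F\rangle,\\
\Psi_{wF}&=w\cdot\big((\tfrac75-\tfrac{27}{40}t)F+\tfrac3{40}\Sigma F-\tfrac38F\Sigma\big)s .
\end{aligned}$$

*Diagonal terms.* Eliminating $t^2$ by (16) gives
$$\Psi_{pp}\ge(\tfrac1{10}+\tfrac{27}{80}|s|^2+\tfrac98\psi^2)p^2 .$$
The eigenvalues $\pm\psi-\frac32t$ of $\Lambda$ lie in $[-2,2]$, where $\ell\mapsto\frac75\ell+\frac9{40}\ell^2$ is increasing. Hence $\Psi_{ww}\ge(\frac12|s|^2+d)|w|^2$, where, using (16) to eliminate $|s|^2$,
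$$\begin{aligned}d&=\tfrac{337}{120}+\tfrac t{10}-\tfrac75\psi-\tfrac9{40}(\psi-\tfrac32t)^2-\tfrac38t^2-\tfrac{13}8|s|^2\\&\ge\tfrac{71}{60}-\tfrac32\psi+\tfrac{17}{16}\psi^2+\tfrac1{10}(t+\psi)+\tfrac{27}{80}(t+\psi)^2\\&\ge\tfrac{71}{60}-\tfrac9{17}-\tfrac1{135}\ >\ \tfrac35 .\end{aligned}$$

*Mixed terms.* By (16) and Cauchy–Schwarz, $\frac1{10}+\frac3{10}|t|+\frac{27}{40}\psi\le\frac78$. Also $\frac75+\frac9{20}(\psi+\frac32|t|)\le\frac{23}{10}$. Therefore
$$\begin{aligned}
|\Psi_{pw}|&\le\tfrac78|s||p||w|\le\tfrac13|s|^2p^2+\tfrac35|w|^2,\\
|\Psi_{pF}|&\le\big(\tfrac1{10}|s|^2+\psi^2\big)p^2+\big(\tfrac65|s|^2+(1-\tfrac38t)^2\big)\phi^2,\\
|\Psi_{wF}|&\le\tfrac{23}{10}|s||w|\phi\le\tfrac12|s|^2|w|^2+\tfrac83\phi^2 .
\end{aligned}$$

Subtract these bounds from the diagonal terms. The remaining coefficient of $p^2$ is at least $\frac1{10}(1-|s|^2)+\frac1{240}|s|^2>0$. That of $|w|^2$ is at least $d-\frac35>0$. That of $\phi^2$ is
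$$\tfrac83-\tfrac54t-\tfrac{33}{64}t^2-\tfrac95|s|^2\ \ge\ \tfrac{13}{15}-\tfrac54t+\tfrac45t^2>0,$$
again by (16). So $\Psi$ is positive definite. ∎

### 4.3. Proof of Theorem A for $n\ge3$, and of Theorem B

Let $\Theta=e^{2r-f}$. By (11), (14) and Proposition 4,
$$\operatorname{div}(\Theta J)=\Theta\mathcal F\ge0 .$$

**Integration.** Below, $c_0$ denotes constants depending only on $n$. Both choices of $r$ give $\Theta\le c_0(1+|x|)e^{-f/2}$. Since $a$ and $b/\lambda^2$ are bounded,
$$\mathcal F\ge\tfrac12|D|^2-c_0b|v|^2,\qquad|J|\le\sqrt b\,|D|+c_0b|v| .$$
As $\sqrt b$ and $|v|$ are at most $c_0|x|$, it follows that $|J|\le c_0(|x|\sqrt{\mathcal F}+|x|^3)$.

Let $\chi$ be a cutoff equal to $1$ on $\{|x|\le L\}$, vanishing on $\{|x|\ge2L\}$, with $|\nabla\chi|\le2/L$. It has compact support by properness. For $L\ge1$,
$$\int\chi^2\Theta\mathcal F=-2\int\chi\,\Theta\,\nabla\chi\cdot J\le\frac12\int\chi^2\Theta\mathcal F+\frac{c_0}L\int\Theta\,(1+|x|)^3 .$$
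The last integral is finite by (F1). Letting $L\to\infty$ gives $\mathcal F\equiv0$. Hence
$$b|v|^2\equiv0,\qquad D\equiv0,\qquad\mathcal R\equiv0 .$$

**Classification.** If $E\equiv0$, Lemma 1 gives the stated cylinders.

Otherwise the open set $\{b>0\}$ is nonempty, and $v=0$ on it. By (2), $\sigma=0$ and $n\lambda^2=1$ there. So $\mathcal R=0$ gives $b=R\le\frac32b^2$, that is, $b\ge\frac23$. Thus $\{b>0\}$ is also closed, and it equals $M$.

It follows that $M$ is a closed minimal submanifold of the sphere of radius $\sqrt n$, with parallel second fundamental form $E$. After rescaling to the unit sphere, this form has squared norm $nb$.

Under the hypothesis of Theorem A we have $b\le\frac23$, so $b\equiv\frac23$. Since $n\ge3$, this contradicts (F3).

Under the hypothesis of Theorem B we have $b+\frac12\varrho\le1$, so
$$b=R\le b^2+\tfrac12\varrho^2\le b\,(b+\tfrac12\varrho)\le b .$$
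Equality holds throughout. Hence the constants $b,\varrho$ satisfy either $\varrho=b=\frac23$, or $\varrho=0$ and $b=1$. The first case is excluded by (F3).

In the second case $R=b^2$, so the Gram matrix $\langle E_\alpha,E_\beta\rangle$ has rank one. The values of $E$ then span a parallel line bundle in $\hat N$, and its sum with $TM\oplus\mathbb R\nu$ is a constant subspace $\mathbb R^{n+2}$. So $M$ is a minimal hypersurface of $S^{n+1}(\sqrt n)$ with $nb=n$. By (F3) it is $S^k(\sqrt k)\times S^{n-k}(\sqrt{n-k})$. ∎

## 5. Surfaces

Let $n=2$, and let $M$ be complete and $c$-pinched with $c<1$. In this section put
$$s=\tfrac a2,\qquad\beta=\tfrac b{2\lambda^2}.$$
The pinching reads $s+\beta\le2c-1$, and the Gauss curvature is
$$K=\lambda^2(1-s-\beta)\ge(2-2c)\lambda^2>0 .$$
Since $|\zeta|^2=s|v|^2$ and $|\omega|^2=\beta|v|^2$, equation (4) gives the unweighted identities
$$\operatorname{div}v=1-2\lambda^2,\qquad\operatorname{div}\zeta=(1-s+\beta)|v|^2-2\lambda^2s. \tag{17}$$

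### Step 1: $M$ is compact

Suppose not. The Cohn-Vossen inequality gives $\int K\le2\pi$, so $\int\lambda^2<\infty$. By Bishop's comparison theorem there are compactly supported cutoffs $\chi_j\uparrow1$ with $\int|\nabla\chi_j|^2$ bounded.

Test the second identity in (17) with $\chi_j^2$. Since $1-s+\beta\ge2-2c$ and $|\zeta|\le|v|$, we obtain $\int|v|^2<\infty$. Testing the first identity with $\chi_j$ then shows that $M$ has finite area. This is impossible, because a complete noncompact manifold of nonnegative Ricci curvature has infinite volume (Calabi, Yau).

If $E\equiv0$, Lemma 1 now shows that $M=S^2(\sqrt2)$. So assume $E\not\equiv0$, and pass to an oriented finite cover.

### Step 2: a Cauchy–Riemann equation

In an oriented orthonormal frame put
$$\varphi=E_{11}-iE_{12},\qquad \varsigma=\sigma_{11}-i\sigma_{12},\qquad \mathbf v=v_1+iv_2.$$
Then $\varphi$ is a section of $\mathcal L\otimes\hat N_{\mathbb C}$, where $\mathcal L$ is the line bundle of quadratic differentials. The curvature of $\mathcal L$ on $(e_1,e_2)$ is $2iK$. Also $|\varphi|^2=\lambda^2\beta$ and $|\varsigma|^2=s$.

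For a 1-form $\eta$, write $\eta'=\frac12(\eta_1-i\eta_2)$ and $\eta''=\frac12(\eta_1+i\eta_2)$. By (3), $\operatorname{div}E=u-\sigma u$. In complex notation this is
$$2(\nabla\varphi)''=\mathbf v\,\varphi-\varsigma\,\bar{\mathbf v}\,\bar\varphi. \tag{18}$$

Self-shrinkers solve an analytic elliptic system and are therefore real analytic. So each zero of $\varphi$ has finite order $j\ge1$. By (18), the leading Taylor term at that zero is holomorphic. Hence, in a local conformal coordinate and local frames,
$$\varphi=z^j\varphi_0+O(|z|^{j+1}),\qquad\nabla\varphi=jz^{j-1}\varphi_0\,dz+O(|z|^j),\qquad\varphi_0\ne0. \tag{19}$$
In particular, $\varphi$ has finitely many zeros.

### Step 3: a modified connection form

Let $(\cdot,\cdot)$ be the complex bilinear extension of the metric, and let $\langle X,Y\rangle=(X,\bar Y)$. Any section $\Phi$ of a Hermitian bundle with a unitary connection of curvature $R^\nabla$ satisfies
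$$*d\operatorname{Im}\langle\nabla\Phi,\Phi\rangle=\operatorname{Im}\langle R^\nabla(e_1,e_2)\Phi,\Phi\rangle+2|(\nabla\Phi)'|^2-2|(\nabla\Phi)''|^2. \tag{20}$$

Away from the zeros of $\varphi$, put
$$\Phi=\varphi/|\varphi|,\qquad q=(\Phi,\Phi),\qquad\delta=1-|q|^2\in[0,1].$$
Write $\nabla\Phi=i\alpha\Phi+\Pi$, where $\alpha$ is a real 1-form and $\Pi\perp\Phi$. Set $\gamma=(\Pi,\Phi)$.

By (18), $\Pi''=-\frac12\varsigma\bar{\mathbf v}(\bar\Phi-\bar q\Phi)$. Therefore
$$|\Pi''|^2=\tfrac14\delta s|v|^2,\qquad|\gamma''|^2=\tfrac14\delta^2s|v|^2,\qquad|\gamma'|\le|\Pi'|. \tag{21}$$

Equations (2) and (5) give $\hat R(e_1,e_2)=(2+|v|^2/\lambda^2)\,E_{11}\wedge E_{12}$. Moreover,
$$\delta|\varphi|^4=4\big(|E_{11}|^2|E_{12}|^2-\langle E_{11},E_{12}\rangle^2\big).$$
In particular, $\delta=0$ if the $E_\alpha$ commute, since commuting trace-free symmetric $2\times2$ matrices are proportional. Applying (20) to $\Phi$ gives
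$$*d\alpha=2K-\tfrac12\delta\beta\,(2\lambda^2+|v|^2)+2|\Pi'|^2-2|\Pi''|^2. \tag{22}$$

Next, $q$ is a section of $\mathcal L^2$, and $(\nabla-2i\alpha)q=2\gamma$. Applying (20) to $q$ with the connection $\nabla-2i\alpha$ gives
$$*d\operatorname{Im}(\bar q\gamma)=|q|^2(2K-*d\alpha)+4|\gamma'|^2-4|\gamma''|^2 .$$

Define the real 1-form $\tau=\alpha-\frac12\operatorname{Im}(\bar q\gamma)$. By (21) and (22),
$$\begin{aligned}*d\tau&=2K+\tfrac{3-\delta}2(*d\alpha-2K)-2|\gamma'|^2+2|\gamma''|^2\\&\ge2K-\tfrac14\delta(3-\delta)\,\beta\,(2\lambda^2+|v|^2)-\tfrac34\delta(1-\delta)\,s|v|^2 .\end{aligned}$$

Near a zero of order $j$, (19) gives $\Pi=O(1)$ and $\tau=j\,d\arg z+O(1)$. Remove small discs around the zeros and apply Stokes' theorem. As the discs shrink, the integral of $d\tau$ over their complement tends to $-2\pi\sum j\le0$. Hence
$$\int_M\Big(2K-\tfrac14\delta(3-\delta)\,\beta\,(2\lambda^2+|v|^2)-\tfrac34\delta(1-\delta)\,s|v|^2\Big)\le0. \tag{23}$$

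### Step 4: conclusion

*Proof of Theorem C.* Here $\delta\equiv0$, so (23) contradicts $K>0$. Thus $E\equiv0$, and a nonplanar $M$ is $S^2(\sqrt2)$. ∎

*Proof of Theorem A for $n=2$.* Now $s+\beta\le\frac23$. In (23) use $\delta(3-\delta)\le2$ and $\delta(1-\delta)\le\frac14$. Then add $\frac12\int\operatorname{div}\zeta=0$, computed from (17). This gives
$$\int_M\Big(\lambda^2(2-3s-3\beta)+\big(\tfrac12-\tfrac{11}{16}s\big)|v|^2\Big)\le0 .$$
The first term is nonnegative, and $\frac12-\frac{11}{16}s\ge\frac1{24}$. Hence $v\equiv0$ and $s+\beta\equiv\frac23$.

By (2), $\sigma=0$ and $2\lambda^2=1$, so $b=\frac23$. Thus $M$ is a closed minimal surface in the sphere of radius $\sqrt2$. After rescaling to the unit sphere, its second fundamental form has squared norm $\frac43$. By (F3) it is the Veronese surface. ∎

## References

[AB] B. Andrews, C. Baker, *Mean curvature flow of pinched submanifolds to spheres*, J. Differential Geom. 85 (2010).

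[B] C. Baker, *The mean curvature flow of submanifolds of high codimension*, PhD thesis, arXiv:1104.4409.

[CdCK] S. S. Chern, M. do Carmo, S. Kobayashi, *Minimal submanifolds of a sphere with second fundamental form of constant length*, in Functional Analysis and Related Fields, Springer, 1970.

[Ch] T.-K. A. Chow, *Tensorial pinching by deforming curvature cones in higher codimension mean curvature flow*, arXiv:2610.25610.

[DX] Q. Ding, Y. L. Xin, *Volume growth, eigenvalue and compactness for self-shrinkers*, Asian J. Math. 17 (2013).

[GJL] J. Ge, K. Jia, F. Li, *The sharp first gap for minimal submanifolds in spheres*, arXiv:2611.08126.

[GT] J. Ge, Z. Tang, *A proof of the DDVV conjecture and its equality case*, Pacific J. Math. 237 (2008).

[H1] G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. 20 (1984).

[H2] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990).

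[IRR] D. Impera, M. Rimoldi, F. Ruatta, *Classification of quadratically pinched self-shrinkers in higher codimension*, arXiv:2602.19681.

[La] H. B. Lawson, *Local rigidity theorems for minimal hypersurfaces*, Ann. of Math. 89 (1969).

[LL] A.-M. Li, J. Li, *An intrinsic rigidity theorem for minimal submanifolds in a sphere*, Arch. Math. 58 (1992).

[LNZ] T.-K. Lee, K. Naff, J. Zhu, *Planarity and convexity for pinched ancient solutions of mean curvature flow*, arXiv:2504.17922.

[Lu] Z. Lu, *Normal scalar curvature conjecture and its applications*, J. Funct. Anal. 261 (2011).

[LX] J. Li, Z. Xu, *Rigidity of Ricci-pinched complete self-shrinkers in arbitrary codimension*, arXiv:2609.06001.

[Ly] S. Lynch, *The planarity estimate in dimensions five and six*, arXiv:2609.39330.

[N] K. Naff, *A planarity estimate for pinched solutions of mean curvature flow*, Duke Math. J. 171 (2022).

[R] F. Ruatta, *Planarity estimates and classification of ancient flows at the Andrews–Baker threshold*, arXiv:2610.39877.
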